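\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[name=Open Question]{oq}
\declaretheorem[numberlike=theorem,style=definition]{definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\title{How often can a shortest path change when edge weights are small?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{parametric shortest path} problem, each edge length is a linear function of a parameter, and so the distance between two fixed vertices is piecewise linear. In $n$-vertex graphs it has $n^{\Theta(\log n)}$ pieces in the worst case. The best known examples, due to Mulmuley and Shah and to Gajjar and Radhakrishnan, use integer coefficients of $O(\log^3 n)$ bits. Counting shows only that $\Omega(\log^2 n)$ bits are needed.

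This paper closes that gap and determines how the number of pieces grows with the coefficients. We prove:
\begin{itemize}
\item Coefficients of $O(\log^2 n)$ bits suffice for $n^{\Omega(\log n)}$ pieces, even in planar DAGs.
\item For DAGs with coefficients in $\{0,\dots,W\}$, the maximum number of pieces is $W^{2/3\pm o(1)}$ whenever $n^{\omega(1)}\le W\le n^{c\log n}$, where $c>0$ is a constant. The upper bound uses nothing about paths except that their total weights are bounded integers.
\end{itemize}
The second result extends to any fixed number $d\ge2$ of weights per edge, where the tight exponent is $d(d-1)/(d+1)$.
\end{abstract}

\section{Introduction}

Many graph problems involve several costs per edge, to be traded off at a rate that is not known in advance. A basic quantity is then the number of different paths that become shortest as the rate varies. It appears in several places:
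\begin{itemize}
\item \textbf{Multi-Objective Optimization}, where it is the output size of the standard enumeration methods; see the survey \cite{NRTW25}.
\item \textbf{Stochastic Routing}, where it bounds the running time of exact algorithms for maximizing the probability of arriving on time \cite{NKBM06}.
\item \textbf{Parallel Lower Bounds}, where it is converted into a lower bound for PRAMs without bit operations \cite{Mul99,MS01}.
\item \textbf{Algebraic Complexity}, where it counts vertices of Newton polytopes \cite{HY21}.
\end{itemize}

We study this quantity as a function of both the size of the graph and the size of its weights.

\begin{definition}[Extreme Vectors]
Let $G$ be a DAG with terminals $s,t$ and edge weights $w(e)\in\Z^d$. For a path $P$, let $w(P)$ be the sum of its edge weights. The \emph{cost} of $P$ in direction $\nu\in\R^d$ is $\ip{\nu}{w(P)}$. A vector in the set $\{w(P): P \text{ is an } s\text{--}t \text{ path}\}$ is \emph{extreme} if it is the unique minimizer of $\ip{\nu}{\cdot}$ over this set for some $\nu$ with positive coordinates.

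We write $\varphi_d(n,W)$ for the maximum number of extreme vectors in a DAG with at most $n$ vertices and weights in $\{0,\dots,W\}^d$.
\end{definition}

When $d=2$ we take $\nu=(\lambda,1)$ and call the two coordinates of $w(e)$ its \emph{slope} and \emph{intercept}. The extreme vectors then correspond to the linear \emph{pieces} of the $s$--$t$ distance as a function of $\lambda>0$. Throughout, logarithms are base $2$ and hidden constants may depend on $d$.

With unrestricted weights, the case $d=2$ has been understood since the 1980s. Gusfield \cite{Gus80} proved that there are at most $n^{O(\log n)}$ pieces, and Carstensen \cite{Car83} constructed graphs with $n^{\Omega(\log n)}$ pieces. Mulmuley and Shah \cite{MS01} made the bit length part of the problem, since it determines the inputs to which their parallel lower bound applies. They obtained $n^{\Omega(\log n)}$ pieces with $O(\log^3 n)$-bit coefficients. Gajjar and Radhakrishnan \cite{GR19} later achieved the same bounds in planar graphs.

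In the other direction, distinct pieces have distinct integer slopes, so there are at most $nW$ of them. Thus $n^{\Omega(\log n)}$ pieces require $\Omega(\log^2 n)$ bits. As far as we know, the gap between $\log^2 n$ and $\log^3 n$ has stood since \cite{MS01}. It is a large gap when measured in $W$: these results are consistent with there being only $W^{o(1)}$ pieces whenever $W$ is superpolynomial.

\paragraph{Main Questions:}
\begin{itemize}
\item \emph{How many bits must the weights have before a graph can have $n^{\Omega(\log n)}$ pieces?}
\item \emph{Below that threshold, how does $\varphi_d(n,W)$ grow with $W$?}
\end{itemize}

\subsection{The Optimal Bit Length}

Our benchmark is the following upper bound. It is an immediate consequence of a classical theorem of Andrews \cite{And63} on lattice polytopes, and it makes no real use of the graph.

\begin{restatable}[Lattice upper bound]{theorem}{thmupper}\label{thm:upper}
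Fix $d\ge2$. If an $n$-vertex DAG has weights in $\prod_{i=1}^d\{0,\dots,W_i\}$, with each $W_i\ge1$, then it has
$O\big((n^dW_1\cdots W_d)^{(d-1)/(d+1)}\big)$
extreme vectors.
\end{restatable}

In particular, a superpolynomial number $N$ of pieces requires $W_1W_2\ge N^{3-o(1)}$. Our first result meets this requirement, which answers the first question.

\begin{restatable}[Optimal bit length in planar graphs]{theorem}{thmplanar}\label{thm:planar}
For all large $n$, there is a number $N=n^{\Theta(\log n)}$ and a planar DAG with at most $n$ vertices and at least $N$ pieces, whose slopes are integers in $[0,N^{1+o(1)}]$ and whose intercepts are integers in $[0,N^{2+o(1)}]$. In particular, all coefficients have $O(\log^2 n)$ bits.
\end{restatable}

\subsection{The Optimal Exponent}

Now suppose that all coordinates obey a common bound $W$. Theorem~\ref{thm:upper} becomes
\[
\varphi_d(n,W)=O\big((nW)^{\gamma}\big),\qquad\text{where }\ \gamma=\frac{d(d-1)}{d+1}.
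\]
For arbitrary sets of lattice points in a cube, this exponent is attained, by results of Jarn\'ik \cite{Jar26} for $d=2$ and of B\'ar\'any and Larman \cite{BL98} in general. However, encoding such a set with one edge per point requires a graph of size polynomial in $W$. The much smaller graphs of Theorem~\ref{thm:planar} reach only the exponent $1/2$, rather than $2/3$. Our main result is that graphs with $2^{O(\sqrt{\log W})}$ vertices already attain the full exponent, in every dimension.

\begin{restatable}[Tight exponent for DAGs]{theorem}{thmmain}\label{thm:main}
Fix $d\ge2$. For all large $n$ and all integers $W$ with $n\le W\le n^{(\log n)/(128d)}$,
\[
\varphi_d(n,W)\ \ge\ W^{\frac{d(d-1)}{d+1}-O\left(\frac{\log\log n}{\log n}\right)}.
\]
\end{restatable}

Hence $\varphi_d(n,W)=W^{\gamma\pm o(1)}$ for all superpolynomial $W$ in this range. For $d=2$, Gusfield's bound shows that the range is optimal up to the constant in its exponent. Since $\varphi_2$ is monotone in $W$, we also get
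\[
\varphi_2(n,W)=\min\{W,\,n^{\log n}\}^{\Theta(1)}\qquad\text{for all }W\ge n.
\]

\subsection{Discussion: Parallel Lower Bounds and Newton Polytopes}

We note two consequences.
\begin{itemize}
\item Mulmuley \cite{Mul99} proved the following for homogeneous optimization problems, a class that includes shortest paths. Suppose there are instances with $N$ pieces and $\beta$-bit coefficients. Then, for a large enough constant $C$, a PRAM without bit operations cannot solve the decision problem in time $\sqrt{\log N}/C$ with $2^{\sqrt{\log N}/C}$ processors, even when the input numbers have $O(\beta)$ bits. By Theorem~\ref{thm:planar}, planar shortest paths therefore need time $\Omega(\log n)$ in this model with $n^{\varepsilon}$ processors, for some $\varepsilon>0$, already on $O(\log^2 n)$-bit inputs. This was known for $O(\log^3 n)$-bit inputs \cite{MS01,GR19}.

\item Label each edge $e$ by the monomial with exponent vector $w(e)$. The DAG becomes a monotone branching program, and each extreme vector is a vertex of the Newton polytope of the polynomial it computes. Theorem~\ref{thm:main} thus gives $d$-variate polynomials of degree at most $\Delta$, computed by monotone programs of size $2^{O(\sqrt{\log\Delta})}$, whose Newton polytopes have $\Delta^{\gamma-o(1)}$ vertices. No polynomial of degree $\Delta$ has more than $O(\Delta^\gamma)$.
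\end{itemize}

\subsection{Open Problems and Future Directions}

The graphs of Theorem~\ref{thm:main} are far from planar, and our planar construction does not attain the exponent $2/3$.

\begin{oq}
Can a planar DAG with weights at most $W=n^{\omega(1)}$ have $W^{2/3-o(1)}$ pieces?
\end{oq}

Our bounds also leave a factor of about $n^\gamma$ undetermined, which matters when $W$ is polynomial.

\begin{oq}
For a constant $C\ge1$, where between $2C/3$ and $2(C+1)/3$ does the exponent of $\varphi_2(n,n^C)$ lie?
\end{oq}

\subsection{Paper Organization}

Section~\ref{sec:planar} proves Theorem~\ref{thm:planar} and introduces the form of induction that we use again in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Section~\ref{sec:upper} derives the upper bound. Appendix~\ref{app:round} proves a rounding lemma needed in Section~\ref{sec:main}.

\section{Warm Up: Optimal Bit Length for Planar Graphs}\label{sec:planar}

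We begin with the simpler of our two constructions.

\thmplanar*

\paragraph{High-Level Approach:}
We make the shortest path spell out the digits of $\lambda$. As in \cite{Car83,MS01,GR19}, the graph is recursive, and each level multiplies the number of layers by a constant and the number of pieces by a polynomial. The pattern of three recursive copies together with a shift between rows comes from \cite{MS01}, and the idea of making the shift planar comes from \cite{GR19}.

A gadget of level $j$ takes a path in at row $x$, returns it to row $x$, and charges it a chosen multiple of $\lambda_jx$. Here $\lambda_j$ is what remains of $\lambda$ after its first $j$ digits are deleted. By placing shifts between such gadgets, we can reward each unit of movement in proportion to $\lambda_j$. If successive moves have increasing prices, then the best number of moves is the next digit.

The weights must be large enough that getting an early digit wrong costs more than it could save at later levels. But the later levels see only the small remainder $\lambda_j$, so the possible saving is small too. A polynomial ratio between consecutive levels is enough, and $\Theta(\log n)$ levels then use $O(\log^2 n)$ bits.

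\subsection{Construction}

The following conventions apply to both of our constructions. A \emph{gadget} over a finite set $\Omega$ of \emph{states} is a layered DAG in which each layer is a copy of $\Omega$. The edges between two consecutive layers form a \emph{step}. Whenever we specify an edge with an endpoint outside $\Omega$, that edge is omitted. The product $F\cdot F'$ identifies the last layer of $F$ with the first layer of $F'$, and a path \emph{through} a gadget runs from its first layer to its last. We allow negative weights for now. All paths through a gadget have the same number of edges, so at the end we may add a fixed vector to every weight.

Fix integers $b,k\ge1$, and set
\[
B=4b,\qquad X=kB,\qquad Q=200X,\qquad S_j=Q^{k-j},\qquad T_j=B^{k-j}.
\]
The states are $\Omega=\{0,\dots,X\}$. Call an integer $\sigma$ \emph{admissible at level $j$} if $16X|\sigma|\le S_j$. For $0\le j\le k$ and admissible $\sigma$, we define a gadget $F_j(\sigma)$ as follows.
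\begin{itemize}
\item $F_0(\sigma)$ is a single step, with an edge $v\to v$ of cost $\sigma v\lambda$ for each state $v$.
\item For $j\ge1$, write $S=S_j$ and $T=T_j$. The gadget $\Up_j(\sigma)$ has steps $i=1,\dots,B$. Step $i$ has edges $v\to v$ of cost $0$ and edges $v\to v+1$ of cost $STi-\sigma Tv$.
\item The gadget $\Down_j$ also has $B$ steps. Step $i$ has edges $v\to v$ of cost $0$ and edges $v\to v-1$ of cost $STi$.
\item Finally,
\[
F_j(\sigma)=F_{j-1}(S+\sigma)\cdot\Up_j(\sigma)\cdot F_{j-1}(-2S)\cdot\Down_j\cdot F_{j-1}(S).
\]
The three multipliers have absolute value at most $2S$, so they are admissible at level $j-1$.
\end{itemize}

Let $G=F_k(0)$, and let $s$ and $t$ be the copies of state $0$ in its first and last layers. Draw state $v$ of layer $\ell$ at the point $(\ell,v)$. Within any step, all non-horizontal edges are parallel and join adjacent rows. Hence $G$ is planar.

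\subsection{Analysis}

Fix an \emph{address} $(a_1,\dots,a_k)\in\{b,\dots,3b-1\}^k$. We associate a parameter value and a path with this address, and then show that the path is uniquely shortest for that value.

Set $\theta_k=1/2$ and $\theta_{j-1}=(a_j+\theta_j)/B$, so that every $\theta_j$ lies in $[1/4,3/4]$. Let $\lambda_j=T_j\theta_j$. Then
\begin{equation}\label{eq:rem}
\lambda_{j-1}=T_j(a_j+\theta_j)=a_jT_j+\lambda_j .
\end{equation}
All costs below are evaluated at $\lambda=\lambda_0>0$. Call a path \emph{honest} if, for every $j$ and in every copy of $\Up_j$ or $\Down_j$ that it passes through, it changes state in exactly the steps $1,\dots,a_j$.

\begin{lemma}\label{lem:planarhonest}
An honest path through $F_j(\sigma)$ is determined by its initial state $x$, and it ends in state $x$. It exists whenever $x+jB\le X$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. For $j\ge1$, induction shows that an honest path enters and leaves the three recursive copies in states $x$, $x+a_j$ and $x$ respectively. Since $a_j\le B$, these states satisfy the existence condition at level $j-1$ if $x$ satisfies it at level $j$.
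\end{proof}

\begin{lemma}\label{lem:planarcost}
For each $j$ and admissible $\sigma$ there is a number $c$ such that the following holds for every path through $F_j(\sigma)$, where $x$ is its initial state. If the path is honest, it costs exactly $c+\sigma\lambda_jx$. Otherwise it costs at least $c+\sigma\lambda_jx+S_jT_j/8$.
\end{lemma}

\begin{proof}
For $j=0$ every path is honest, and we take $c=0$. Let $j\ge1$ and write $S,T,a,\theta$ for $S_j,T_j,a_j,\theta_j$. Let $c'$ be the sum of the numbers given by induction for the three recursive copies. Consider a path that enters these copies in states $x,y,z$, and put
\[
Z=\lambda_{j-1}\big((S+\sigma)x-2Sy+Sz\big)+\big(\text{its cost in }\Up_j(\sigma)\text{ and }\Down_j\big).
\]
If the path is honest in all three copies, then it costs $c'+Z$. Otherwise it costs at least $c'+Z+S_{j-1}T_{j-1}/8$.

For $I,J\subseteq\{1,\dots,B\}$, define
\[
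Z(I,J)=\sigma\lambda_{j-1}x+ST\sum_{i\in I}(i-a-\theta)+ST\sum_{i\in J}(i-a-\theta)-\sigma T\sum_{r=0}^{|I|-1}(x+r).
\]
Let $I^*=\{1,\dots,a\}$ and $Z^*=Z(I^*,I^*)$. By \eqref{eq:rem}, $Z^*-\sigma\lambda_jx$ does not depend on $x$. We define $c$ by $c+\sigma\lambda_jx=c'+Z^*$.

\emph{Case 1: the path is honest in all three copies.} Let $I$ and $J$ be the sets of steps at which it changes state in $\Up_j(\sigma)$ and $\Down_j$. By Lemma~\ref{lem:planarhonest}, $y=x+|I|$ and $z=y-|J|$. Substituting these and using \eqref{eq:rem} gives $Z=Z(I,J)$. This proves the claim for honest paths.

Otherwise $m=|I\triangle I^*|+|J\triangle I^*|\ge1$. The quantity $i-a-\theta$ is at most $-1/4$ for $i\in I^*$ and at least $1/4$ for $i\notin I^*$. The final sums in $Z(I,J)$ and $Z^*$ differ in at most $m$ terms, each at most $X+B\le2X$. Therefore
\[
Z-Z^*\ge mT\big(S/4-2X|\sigma|\big)\ge ST/8 .
\]

\emph{Case 2: the path is dishonest in some copy.} We have $\lambda_{j-1}\le BT$, $B\le X$ and $|\sigma|X\le S/16$. Hence
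\begin{align*}
|Z|&\le 5STBX+2STB^2+|\sigma|TBX\le 8STBX,\\
|Z^*|&\le 2STB^2+3|\sigma|TBX\le3STBX .
\end{align*}
The penalty from the dishonest copy is $S_{j-1}T_{j-1}/8=25STBX$. So the path costs at least $c'+Z^*+14STBX$, which is more than required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By the two lemmas, each address has an honest $s$--$t$ path, and this is the unique shortest path at the corresponding $\lambda$. Different addresses have different honest paths. Two paths with the same weight vector would tie for every $\lambda$, so there are at least $N=(2b)^k$ pieces.

Slopes occur only at level $0$ and have absolute value at most $Q^k$. Intercepts at level $j\ge1$ have absolute value at most $2S_jT_jB\le(QB)^k$. After adding these bounds to every edge, the slopes and intercepts are nonnegative integers, bounded respectively by
\[
2Q^k=2(400k)^kN\qquad\text{and}\qquad2(QB)^k=2(800k)^kN^2 .
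\]

The number $\ell_j$ of steps at level $j$ satisfies $\ell_0=1$ and $\ell_j=3\ell_{j-1}+2B$. Thus $G$ has at most $3^k(B+1)(X+1)$ vertices. Take $k=\lfloor(\log n)/4\rfloor$ and $b=2^k$. Then there are $O(k\,12^k)$ vertices, which is at most $n$ for large $n$. Moreover $N=2^{k(k+1)}=n^{\Theta(\log n)}$ and $(800k)^k=N^{o(1)}$.
\end{proof}

\section{Tight Lower Bounds for DAGs}\label{sec:main}

We now prove our main result.

\thmmain*

\paragraph{High-Level Approach:}
The previous construction fits $N$ extreme vectors into a box of dimensions about $N\times N^2$. This is the right area but the wrong shape. To fill a cube, we replace the operation of deleting a digit from $\lambda$ by the operation $\nu\mapsto A_a^{\top}\nu$, where $A_a$ is an integer matrix that depends on the digit $a$. This raises three difficulties.

First, we need many digits whose matrices have small entries. We get them by placing thin lattice parallelepipeds along a paraboloid.

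Second, to charge a state $v$ the amount $\ip{A_a^\top\nu}{v}=\ip{\nu}{A_av}$, a gadget must pass $A_av$ to the level below. Doing this directly would multiply the range of the states at every level. Instead we split $A_av$ into a high part and a low part, store them in separate registers, and charge for them at different rates.

Third, we cannot afford fresh registers at each of $\Theta(\log n)$ levels. So a gadget adds its data to registers that are already in use, is charged only for the change, and then restores them. This way of borrowing registers is due to Ben-Or and Cleve \cite{BC92}, and it underlies catalytic computation \cite{BCKLS14}. Here the path is free to restore the registers incorrectly, and the weights must make that unprofitable.

\subsection{Digits in Higher Dimensions}

Let $\Lambda=\{\nu\in\R^d:0<\nu_i<3\nu_d\text{ for all }i<d\}$. Every vector in this cone has positive coordinates.

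\begin{definition}[Digit System]\label{def:digits}
A \emph{digit system of height $R$} is a finite set $D$, together with a vector $u_a\in\Z^d$ and a matrix $A_a\in\Z^{d\times d}$ for each $a\in D$, all with entries in $[-R,R]$. We require that for every $a\in D$ and $\nu'\in\Lambda$, there is $\nu\in\Lambda$ with $A_a^\top\nu=\nu'$ and
\begin{equation}\label{eq:sep}
\ip{\nu}{u_{a'}-u_a}\ \ge\ \|A_{a'}^\top\nu\|_1+\|A_a^\top\nu\|_1\qquad\text{for all }a'\in D\setminus\{a\}.
\end{equation}
\end{definition}

Condition \eqref{eq:sep} says that $\nu$ separates the parallelepiped $u_a+A_a[-1,1]^d$ from all the others. Its right side is positive, so the vectors $u_a$ are distinct.

To construct digit systems, let $h\ge8$ be an integer. For $p\in[1,2]^{d-1}$, define an invertible linear map on $\R^d$ by
\[
L_pv=\big(v_1/h,\ \dots,\ v_{d-1}/h,\ h^{d-1}\ip{(p,1)}{v}\big).
\]
Call $p$ \emph{good} if for every $z\in\R^d$ there is $v\in\Z^d$ with $\|L_p(v-z)\|_\infty\le8$. We call such a $v$ a \emph{$p$-rounding} of $z$. The next statement is of a standard kind in Diophantine approximation; Appendix~\ref{app:round} gives a short proof.

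\begin{lemma}\label{lem:round}
The good points contain a subset of $[1,2]^{d-1}$ of measure at least $3/4$.
\end{lemma}

\begin{lemma}\label{lem:digits}
For every large enough $R$, there is a digit system of height $R$ with $\Omega(R^\gamma)$ digits.
\end{lemma}

\begin{proof}
Let $D$ be a maximal set of good points with pairwise $\ell_\infty$ distances at least $20d/h^d$. The cubes of side $40d/h^d$ centered at these points cover all good points, so Lemma~\ref{lem:round} gives $|D|=\Omega(h^{d(d-1)})$. Put $K=80d$. For $p\in D$:
\begin{itemize}
\item let $u_p$ be a $p$-rounding of $z_p=30d\,h^{d+1}\big(-2p,\ \|p\|_2^2\big)$;
\item let column $i$ of $A_p$ be a $p$-rounding of $KL_p^{-1}e_i$, where $e_i$ is the $i$th unit vector.
\end{itemize}
Thus $L_pA_p=KI+E_p$, where $I$ is the identity and $E_p$ has entries in $[-8,8]$. The entries of $L_p^{-1}$ have absolute value at most $2h$, so all entries of $u_p$ and $A_p$ are $O(h^{d+1})$. Choosing $h=\Theta(R^{1/(d+1)})$ suitably gives height $R$ and $|D|=\Omega(R^\gamma)$. It remains to verify the requirement of Definition~\ref{def:digits}.

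\emph{Local coordinates.} Consider any direction $\nu=h^{d-1}(\theta,1)$ with $\theta\in\R^{d-1}$. For $q\in D$, let $\eta_q=h^d(\theta-q)$. The definition of $L_q$ gives $\ip{\nu}{v}=\ip{(\eta_q,1)}{L_qv}$ for all $v$. Consequently,
\begin{align}
A_q^\top\nu&=(KI+E_q)^\top(\eta_q,1), &
\|A_q^\top\nu\|_1&\le88d\,\|(\eta_q,1)\|_1,\label{eq:localA}\\
\ip{\nu}{z_q}&=30d\big(\|\eta_q\|_2^2-h^{2d}\|\theta\|_2^2\big), &
|\ip{\nu}{u_q-z_q}|&\le8\,\|(\eta_q,1)\|_1 .\label{eq:localu}
\end{align}

\emph{Choosing the direction.} Fix $p\in D$ and $\nu'\in\Lambda$. Both $\Lambda$ and \eqref{eq:sep} are invariant under positive scaling. So we may assume $\nu'_d=1$, and it suffices to make $A_p^\top\nu$ a positive multiple of $\nu'$.

The matrix $E_p^\top/K$ has $\ell_\infty$ operator norm at most $1/10$, and $\|\nu'\|_\infty\le3$. Hence the equation $(I+E_p^\top/K)y=\nu'$ has a solution with $\|y\|_\infty\le10/3$ and $\|y-\nu'\|_\infty\le1/3$. In particular $y_d\ge2/3$. Choose $\theta$ so that $(\eta_p,1)=y/y_d$. Then $\|\eta_p\|_\infty\le5$, so $\theta=p+\eta_p/h^d$ lies in $(0,3)^{d-1}$ and $\nu\in\Lambda$. By \eqref{eq:localA}, $A_p^\top\nu=(K/y_d)\nu'$.

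\emph{Separation.} Let $q\in D\setminus\{p\}$ and $r=\|\eta_q\|_2$. Since $\eta_q=\eta_p+h^d(p-q)$, we have $r\ge20d-5\ge10d$. It follows that $\|\eta_p\|_2\le5d\le r/2$, and that
\[
\|(\eta_q,1)\|_1+\|(\eta_p,1)\|_1\le dr+5d+2\le2dr .
\]
Now \eqref{eq:localA} and \eqref{eq:localu} give
\begin{align*}
\ip{\nu}{u_q-u_p}-\|A_q^\top\nu\|_1-\|A_p^\top\nu\|_1
&\ge30d\cdot\tfrac34r^2-(88d+8)\cdot2dr\\
&\ge225d^2r-192d^2r>0 .\qedhere
\end{align*}
\end{proof}

\subsection{Construction}

Fix an integer $k\ge1$ and a digit system of integer height $R$. The parameters for this section are
\[
Y=dkR,\qquad X=kY,\qquad Q=18X,\qquad S_j=Q^{k-j}.
\]
A state $x=(x^1,x^2,x^3,x^4)$ consists of four \emph{registers}, each holding a vector in $\{-X,\dots,X\}^d$. For any such vector $v$ and any digit $a$, we have $\|A_av\|_\infty\le dRX=Y^2$. Division with remainder therefore gives integer vectors $\hi_a(v)$ and $\lo_a(v)$, with entries in $[-Y,Y]$, such that
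\begin{equation}\label{eq:hilo}
A_av=Y\,\hi_a(v)+\lo_a(v).
\end{equation}

Call an integer $\sigma$ \emph{admissible at level $j$} if $2X|\sigma|\le S_j$. We define a gadget $F_j^r(\sigma)$ for each level $0\le j\le k$, register $r$ and admissible $\sigma$. For $\alpha\in\Z^4$ we abbreviate
\[
F_j[\alpha]=F_j^1(\alpha_1)\cdot F_j^2(\alpha_2)\cdot F_j^3(\alpha_3)\cdot F_j^4(\alpha_4),
\qquad \alpha\circ x=\sum_{r=1}^4\alpha_rx^r\in\Z^d .
\]
We describe the case $r=1$. The other three gadgets are obtained by cyclically renaming the registers.
\begin{itemize}
\item $F_0^1(\sigma)$ is a single step, with an edge $x\to x$ of weight $\sigma x^1$ for each state $x$.
\item For a digit $a$ and state $x$, let $\delta_a(x)=\big(0,\ u_a,\ \hi_a(x^1),\ \lo_a(x^1)\big)$. The gadget $\Up$ is a single step with edges $x\to x+\delta_a(x)$, and $\Down$ is a single step with edges $x\to x-\delta_a(x)$, for all $x$ and $a$. These edges have weight zero and \emph{label} $a$.
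\item For $j\ge1$, put $\alpha=(0,S_j,\sigma Y,\sigma)$ and $\beta=(0,-S_j,0,0)$, and let
\[
F_j^1(\sigma)=F_{j-1}[-\alpha]\cdot\Up\cdot F_{j-1}[\alpha-\beta]\cdot\Down\cdot F_{j-1}[\beta].
\]
We say that these copies of $\Up$ and $\Down$ have \emph{level $j$}.
\end{itemize}

There are twelve recursive copies. Since $|\sigma|(Y+1)\le2X|\sigma|\le S_j$, each of their multipliers has absolute value at most $2S_j$, and so is admissible at level $j-1$. For the same reason,
\begin{equation}\label{eq:mult}
\|\alpha\|_1+\|\alpha-\beta\|_1+\|\beta\|_1\le6S_j .
\end{equation}
Let $G=F_k^1(0)$, and let $s$ and $t$ be the copies of the all-zero state in its first and last layers.

\subsection{Analysis}

Fix an address $(a_1,\dots,a_k)\in D^k$. Let $\nu_k=(1,\dots,1)\in\Lambda$. For $j=k,\dots,1$, let $\nu_{j-1}\in\Lambda$ be the direction that Definition~\ref{def:digits} provides for the digit $a_j$ and the direction $\nu_j$. Thus $\nu_j=A_{a_j}^\top\nu_{j-1}$. (From here on, subscripts on $\nu$ denote levels.) All costs below are evaluated in direction $\nu_0$.

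Call a path \emph{honest} if, for every $j$, it uses an edge labeled $a_j$ in every level-$j$ copy of $\Up$ and $\Down$ that it passes through.

\begin{lemma}\label{lem:honest}
An honest path through $F_j^r(\sigma)$ is determined by its initial state $x$, and it ends in state $x$. It exists whenever $\|x\|_\infty+jY\le X$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Let $j\ge1$, and by symmetry let $r=1$. By induction, an honest path reaches $\Up$ in state $x$ and reaches $\Down$ in state $y=x+\delta_{a_j}(x)$. Since $y^1=x^1$, we have $\delta_{a_j}(y)=\delta_{a_j}(x)$, and so $\Down$ returns it to state $x$. For existence, note that $\|y\|_\infty\le\|x\|_\infty+Y$. Thus both $x$ and $y$ satisfy the condition at level $j-1$ if $x$ satisfies it at level $j$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $m_j=S_j\|\nu_j\|_1/2$. There are numbers $c_0,\dots,c_k$ such that the following holds for every path through $F_j^r(\sigma)$, where $x$ is its initial state. If the path is honest, it costs exactly $c_j+\sigma\ip{\nu_j}{x^r}$. Otherwise it costs at least $c_j+\sigma\ip{\nu_j}{x^r}+m_j$.
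\end{lemma}

\begin{proof}
For $j=0$ every path is honest, and we take $c_0=0$. Let $j\ge1$, and by symmetry let $r=1$. Write $S=S_j$, $a=a_j$ and $\nu=\nu_{j-1}$. Define
\[
c_j=12c_{j-1}+2S\ip{\nu}{u_a},\qquad Z^*=2S\ip{\nu}{u_a}+\sigma\ip{A_a^\top\nu}{x^1},
\]
so that $c_j+\sigma\ip{\nu_j}{x^1}=12c_{j-1}+Z^*$.

Fix a path. To each of the twelve recursive copies $F_{j-1}^{\rho}(\tau)$, associate the number $\tau\ip{\nu}{v}$, where $v$ is the content of register $\rho$ when the path enters that copy. Let $Z$ be the sum of these twelve numbers. By induction, the path costs $12c_{j-1}+Z$ if it is honest in all twelve copies. Otherwise it costs at least $12c_{j-1}+Z+m_{j-1}$.

\emph{Case 1: the path is honest in all twelve copies.} Let $a'$ and $a''$ be the labels it uses in $\Up$ and $\Down$. By Lemma~\ref{lem:honest}, it enters the first four copies in state $x$, the next four in state $y=x+\delta_{a'}(x)$, and the last four in state $z=y-\delta_{a''}(y)$. Hence, using \eqref{eq:hilo},
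\begin{align*}
Z&=\ip{\nu}{\alpha\circ(y-x)+\beta\circ(z-y)}\\
&=S\ip{\nu}{u_{a'}}+\sigma\ip{\nu}{A_{a'}x^1}+S\ip{\nu}{u_{a''}} .
\end{align*}
The initial contents of registers $2,3,4$ have canceled. Subtracting $Z^*$ gives
\[
Z-Z^*=\Big[S\ip{\nu}{u_{a'}-u_a}+\sigma\ip{A_{a'}^\top\nu-A_a^\top\nu}{x^1}\Big]+\Big[S\ip{\nu}{u_{a''}-u_a}\Big].
\]
The first bracket vanishes if $a'=a$. Otherwise, by \eqref{eq:sep} and admissibility, it is at least
\[
\big(S-|\sigma|X\big)\big(\|A_{a'}^\top\nu\|_1+\|A_a^\top\nu\|_1\big)\ \ge\ \tfrac{S}{2}\|\nu_j\|_1=m_j .
\]
The second bracket vanishes if $a''=a$, and otherwise \eqref{eq:sep} shows that it is at least $2m_j$. This proves both claims in this case.

\emph{Case 2: the path is dishonest in some copy.} By \eqref{eq:mult}, we have $|Z|\le6SX\|\nu\|_1$. Also $\|u_a\|_\infty\le X$ and $\|\nu_j\|_1\le dR\|\nu\|_1\le X\|\nu\|_1$. Therefore
\[
Z^*+m_j\ \le\ 2SX\|\nu\|_1+\big(|\sigma|X+S/2\big)\|\nu_j\|_1\ \le\ 3SX\|\nu\|_1 .
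\]
The penalty from the dishonest copy is $m_{j-1}=QS\|\nu\|_1/2=9SX\|\nu\|_1$. So $Z+m_{j-1}\ge Z^*+m_j$, as required.
\end{proof}

\begin{lemma}\label{lem:count}
There is a DAG with at most $12^kQ^{4d}$ vertices, weights in $\{0,\dots,Q^k\}^d$, and at least $|D|^k$ extreme vectors.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:honest} and~\ref{lem:cost}, and since $m_k>0$, each address has an honest $s$--$t$ path in $G$ that is uniquely shortest in a positive direction. The graph contains a copy of $\Up$ of every level, and the vectors $u_a$ are distinct. So different addresses have different honest paths. Each is uniquely shortest in some direction, so their weight vectors are distinct and extreme.

Nonzero weights occur only at level $0$, where admissibility bounds their entries by $S_0/2=Q^k/2$ in absolute value. We add $Q^k/2$ to every coordinate of every weight.

The number $\ell_j$ of steps at level $j$ satisfies $\ell_0=1$ and $\ell_j=12\ell_{j-1}+2$, so $G$ has at most $2\cdot12^k$ layers. Each has $(2X+1)^{4d}\le Q^{4d}/2$ vertices.
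\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n$ and $W$, set
\[
k=\left\lceil\frac{8d\log W}{\log n}\right\rceil,\qquad R=\left\lfloor\frac{W^{1/k}}{18dk^2}\right\rfloor .
\]
The upper bound on $W$ gives $k\le(\log n)/8$ for large $n$. The bound $W\ge n$ gives $k\le9d\log W/\log n$, and hence $n^{1/(9d)}\le W^{1/k}\le n^{1/(8d)}$. In particular $R$ tends to infinity with $n$, so Lemma~\ref{lem:digits} applies and $R\ge W^{1/k}/(36dk^2)$.

We have $Q=18dk^2R\le W^{1/k}$. Thus the graph of Lemma~\ref{lem:count} has weights at most $W$, and it has at most $12^kQ^{4d}\le\sqrt n\cdot\sqrt n=n$ vertices. Its number of extreme vectors is at least
\[
\big(\Omega(R^\gamma)\big)^k\ \ge\ \frac{W^\gamma}{(\log n)^{O(k)}}\ =\ W^{\gamma-O(\log\log n/\log n)} .\qedhere
\]
\end{proof}

\section{Upper Bound}\label{sec:upper}

Finally, we derive the bound that our two constructions match.

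\thmupper*

\begin{proof}
Andrews' theorem \cite{And63} states that a convex polytope in $\R^d$ with integer vertices and volume $V>0$ has $O(V^{(d-1)/(d+1)})$ vertices. We apply it to the Minkowski sum
\[
\Pi=\operatorname{conv}\{w(P):P\text{ is an }s\text{--}t\text{ path}\}+[0,1]^d ,
\]
assuming that some $s$--$t$ path exists. This polytope has integer vertices and positive volume. Paths have at most $n-1$ edges, so $\Pi\subseteq\prod_i[0,nW_i]$. If a positive direction $\nu$ witnesses that $v$ is extreme, then $v$ is also the unique minimizer of $\ip{\nu}{\cdot}$ over $\Pi$. So every extreme vector is a vertex of $\Pi$, and the bound follows.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

\begin{proof}
Let $M=h^{d-1}\ge8$. Choose $p\in[1,2]^{d-1}$ and $y\in\R/\Z$ independently and uniformly. For each of the $M$ vectors $g\in\{1,\dots,h\}^{d-1}$, consider $\ip{p}{g}-y$ modulo $1$. Each of these variables is uniform even after conditioning on $p$. The difference of any two depends only on $p$, and it is uniform because it is a nonzero integer combination of the coordinates of $p$. So the variables are pairwise independent.

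Let $\xi$ count those that lie within $4/M$ of $0$. Then $\xi$ has mean $8$ and variance at most $8$, so Chebyshev's inequality gives $\Pr[\xi=0]\le1/8$. By Markov's inequality, for a set of $p$ of measure at least $3/4$, the set $U_p=\{y:\xi>0\}$ has measure greater than $1/2$. We show that every such $p$ is good.

For any $y\in\R/\Z$, the sets $U_p$ and $y-U_p$ intersect, so $y$ is a sum of two elements of $U_p$. Adding the two corresponding vectors gives $g\in\{2,\dots,2h\}^{d-1}$ such that $\ip{p}{g}-y$ is within $8/M$ of an integer.

Now let $z\in\R^d$, and apply this with $y=\ip{(p,1)}{z}-\sum_{i<d}p_i\lfloor z_i\rfloor$. Set $v_i=\lfloor z_i\rfloor+g_i$ for $i<d$, so that $|v_i-z_i|\le2h$. By the choice of $g$, there is an integer $v_d$ with $|\ip{(p,1)}{v-z}|\le8/M$. Hence $\|L_p(v-z)\|_\infty\le8$.
\end{proof}

\end{document}
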